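\documentclass[10pt,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\HH}{\mathbb{H}_4}

\begin{document}

\title{Uniqueness of Scalar Instantons and Vacuum Decay in AdS$_4$ with Dynamical Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the known instanton of the M-theory truncation with a conformally
coupled scalar is the only regular Euclidean solution with a positive scalar
field and a round boundary. Nothing is assumed about the symmetry, the topology or the stress
tensor of the solution. This follows from a general theorem: for a scalar of
conformal mass with conformal boundary conditions, a differential inequality on
the potential forces every positive instanton of the coupled Einstein-scalar
equations to be $O(4)$-symmetric and unique. The theorem also covers the
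backreacting instanton of Hertog and Horowitz. For the conformally coupled scalar
we extend the absence of instantons below the critical coupling to all boundaries of
positive scalar curvature, and we find that the holographic effective action has
exactly one negative mode, with bulk metric fluctuations included.
\end{abstract}
\maketitle

{\bf Introduction:}
Decay rates of gravitational vacua are almost always computed from $O(4)$-symmetric
instantons \cite{CdL}. Without gravity two theorems justify this. The bounce of least
action is symmetric \cite{CGM}, and so is any bounce in which the field stays on one
side of the false vacuum \cite{GNN}. Bounces that change sign need not be
\cite{ABRS}. With dynamical gravity the symmetry has remained an ansatz, since the action is
unbounded below and there is no fixed geometry in which to rearrange or reflect the
field. The closest result known to us \cite{OSY} assumes the AdS/CFT correspondence and
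concerns large thin-wall bubbles between nearly degenerate vacua.

The same gap is present in the M-theory model of de Haro, Papadimitriou and Petkou
\cite{dHPP,IP}. They classified the solutions with vanishing stress tensor and obtained from
them a decay rate for AdS$_4$. Backreacting solutions could have changed both the
rate and the range of couplings in which the decay occurs.

Here we prove a gravitational counterpart of the second theorem above for an
infinite-dimensional class of potentials. The class contains the model of \cite{dHPP},
for every value of the quartic coupling, and the model of \cite{HH}. We compare an arbitrary
solution with a family of one-dimensional profiles, and combine a maximum principle with the
positive mass theorem. We then draw the consequences for vacuum decay. Finally, we count the
negative modes in the boundary theory.

{\bf Conformally coupled scalars and a class of potentials:}
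The model of \cite{dHPP} is
\be\label{Sc}
S=\frac12\int\! d^4x\sqrt{g_c}\Big(\!-\frac{R+6/l^2}{\kappa^2}+(\partial\phi)^2
+\frac{R\phi^2}{6}+\lambda\phi^4\Big).
\ee
It lifts to eleven dimensions when $\epsilon\equiv6l^2\lambda/\kappa^2$ equals one. We work in the
range $|\phi|<\sqrt6/\kappa$, where the effective Newton constant is positive and the lift is
regular. Setting $\kappa\phi/\sqrt6=\tanh\psi$ and $g_c=l^2\cosh^2\!\psi\,g$ \cite{MTZ} gives
\be\label{S}
S=\frac{l^2}{2\kappa^2}\int d^4x\sqrt g\,\big(-R+6|\nabla\psi|^2+2U(\psi)\big)
\ee
with the potential
\be
U_\epsilon=-3(\cosh^4\psi-\epsilon\sinh^4\psi).
\ee
For any $U$ the field equations of (\ref{S}) are
\be\label{eom}
\Ric=6\,d\psi\otimes d\psi+Ug,\qquad \nabla^2\psi=f\equiv U'/6 .
\ee

We call a smooth potential on $\psi\ge0$ {\em admissible} if it has three properties.
First, $U=-3-6\psi^2+O(\psi^4)$, so that $m^2l^2=-2$. Second, there is a
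$\psi_c\in(0,\infty]$ with $U'<0$ on $(0,\psi_c)$ and $U'\ge0$ beyond. Third, on $(0,\psi_c)$,
\be\label{I}
I\equiv\beta_*'+\tfrac12\beta_*^2-8\le0,\qquad
\beta_*\equiv\frac{2(U''+8U)}{3U'} .
\ee
For $U_\epsilon$ one finds $\beta_*=4\coth2\psi$ and $I=0$, so $U_\epsilon$ is admissible for all
$\epsilon$. The M-theory truncation used in \cite{HH} is admissible too:
\be\label{UHH}
U=-2-\cosh(2\sqrt3\psi),\quad I=-\tfrac{16}{27}\tanh^2(\sqrt3\psi).
\ee
Since this inequality is strict, any $C^3$-small deformation of (\ref{UHH}) supported in a fixed
compact subset of $\psi>0$ remains admissible.

{\bf Boundary conditions and the main result:}
Let $M$ be the interior of a compact, connected, oriented four-manifold with boundary. A
solution of (\ref{eom}) on $M$ is {\em regular} if it is smooth and has, near the boundary, the
Fefferman-Graham form
\begin{align}
g&=z^{-2}(dz^2+g_z),\qquad g_z=g_{(0)}+O(z^2),\nonumber\\
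\psi&=z\,\psi_-(x)+z^2\psi_+(x)+O(z^3),\label{FG}
\end{align}
with $g_z$ and $\psi$ smooth up to $z=0$. The conformal, or triple-trace, boundary condition
$\phi_+=-l\alpha\phi_-^2$ of \cite{dHPP} reads
\be\label{bc}
\psi_+=-a\,\psi_-^2,\qquad a=\sqrt6\,l\alpha/\kappa .
\ee
By an {\em instanton} we mean a regular solution obeying (\ref{bc}) with $\psi\ge0$ and
$\psi\not\equiv0$. Our main result is the following theorem.

{\em Let $U$ be admissible and let the boundary be the round $S^3$. Then every instanton has
$M=\mathbb{R}^4$ and}
\be\label{O4}
g=dr^2+b(r)^2d\Omega_3^2,\qquad\psi=\psi(r).
\ee
{\em For each real $a$ there is at most one instanton, up to isometry.}

For (\ref{Sc}) on a fixed AdS$_4$ background the corresponding statement is Escobar's
classification for the Yamabe problem on a ball \cite{Escobar}. To treat the metric as an unknown
we borrow the strategy used to prove that static, asymptotically flat stars are spherical
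\cite{MuA,BS,LM}: one bounds a gradient by its value on a symmetric model, and then makes a
conformal transformation adapted to that model. Condition (\ref{I}) is the analogue of the
Beig-Simon inequality on the equation of state \cite{BS}, and $U_\epsilon$ is the analogue of the
Pant-Sah fluids \cite{Simon}. What is specific to AdS is the role of (\ref{bc}), which will fix
the sign of a hyperbolic mass.

We begin with three simple facts. The strong maximum principle \cite{GT}, applied to
$\nabla^2\psi=f$, gives
\be
0<\psi\le\psi_0\equiv\max_M\psi<\psi_c .
\ee
Next, $\psi_->0$. Indeed, the conformal Laplacian of $z^2g$ maps $\psi/z$ to
$z^{-3}(f-R\psi/6)$, which is a bounded function times $\psi/z$. At a zero of $\psi_-$ Hopf's
boundary lemma would give $\psi_+>0$, contradicting (\ref{bc}). Lastly, (\ref{FG}) and (\ref{bc}) give
\be\label{Wbdy}
W\equiv|\nabla\psi|^2=\psi^2-2a\psi^3+O(z^4).
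\ee

Below, a prime denotes $d/d\psi$, a superscript $\circ$ denotes the trace-free part, and
$E=\Ric^\circ$. Bulk tensors are estimated in the norm of $g$.

{\bf Comparison profiles:}
On a solution of the form (\ref{O4}) one has $W=w(\psi)$ and
$(\nabla\nabla\psi)^\circ=\beta(\psi)(d\psi\otimes d\psi)^\circ$. These two functions obey
\be\label{ode}
w'=\tfrac12f+\tfrac32\beta w,\qquad ws=-\tfrac32f(\beta-\beta_*),
\ee
where
\be
s\equiv\beta'+\tfrac12\beta^2-8 .
\ee
The second equation can also be written $ws=f'+\frac43U-\frac32\beta f$. We take (\ref{ode}) as a
definition, and call {\em profile} any solution on $(0,\psi_0]$ with $w>0$ and $\beta\le\beta_*$. A
profile need not come from a regular geometry. Since $f<0$, every profile has $s\le0$. We let
$\mu$ be a positive solution of $\mu'=\frac32\beta\mu$.

Consider first the singular point $\psi=0$. The expansion of $U$ gives
$\beta_*=2/\psi+\frac83\psi+O(\psi^2)$, so $I/\psi$ is smooth. Define $\mu_*$ and $w_*$ by
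\begin{align}
\mu_*'&=\tfrac32\beta_*\mu_*, & \mu_*&=\psi^3+O(\psi^5),\nonumber\\
(w_*/\mu_*)'&=f/2\mu_*, & w_*&=\psi^2+O(\psi^4).
\end{align}
No logarithm arises, because $f/2\mu_*+\psi^{-2}$ is smooth. With $w=w_*-2\mu_*P$ and
$\beta=\beta_*+\psi D$, the system (\ref{ode}) becomes
\be\label{PD}
P'=-\frac{3\psi w}{4\mu_*}D,\qquad D'+\Big(c+\frac{\psi D}{2}\Big)D=-\frac I\psi,
\ee
where $\psi c=1+\psi\beta_*+3\psi f/2w$. The last expression vanishes at $\psi=0$ for every finite
$P$. Hence (\ref{PD}) is a smooth system in $(\psi,P,D)$ wherever $w/\psi^2>0$, including $\psi=0$.

On a profile $D\le0$, so $P'\ge0$ and the limit $P(0)\in[-\infty,\infty)$ exists. If it is finite,
$c$ is bounded and $D'\le C(1+|D|)$ for some constant $C$. Then $D$ stays bounded as $\psi$
decreases, and $(P,D)$ extends smoothly to $\psi=0$. We call the profile {\em matched} if $P(0)=a$,
and in that case we normalize $\mu=\psi^3+O(\psi^5)$.

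To construct profiles, integrate (\ref{ode}) towards smaller $\psi$ from
\be\label{shoot}
w(\psi_0)=\tau>0,\qquad\beta(\psi_0)=\beta_*(\psi_0).
\ee
The relation $(w/\mu)'=f/2\mu<0$ keeps $w$ positive. The second equation in (\ref{PD}) keeps
$D\le0$, since $D(\psi_0)=0$ and $I\le0$. This is the only place where (\ref{I}) is used. It follows
that $s\le0$ and $\beta'\le8$, so
\be\label{bbound}
\beta_*(\psi_0)-8(\psi_0-\psi)\le\beta(\psi)\le\beta_*(\psi).
\ee
The solution therefore exists on all of $(0,\psi_0]$ and is a profile. On an interval
$[\psi_1,\psi_0]$ with $\psi_1>0$ the same relations give $|\beta-\beta_*|\le C(\psi_0-\psi)$ and
$w\ge(\psi_0-\psi)/C$, with $C$ independent of $\tau$. By (\ref{ode}), the functions $\beta$, $s$ and
$\beta'$ are bounded there uniformly in $\tau$.

The map $\tau\mapsto P_\tau(0)\in[-\infty,\infty)$ is continuous. Where it is finite, this is continuous
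dependence on initial data for (\ref{PD}). Where it is $-\infty$, it holds because
$P_\tau(0)=\inf_\psi P_\tau(\psi)$ is upper semicontinuous. Moreover
$P_\tau(0)\le P_\tau(\psi_0)\to-\infty$ as $\tau\to\infty$. We arrive at an alternative: {\em either a
matched profile exists, or $P_\tau(0)<a$ for all $\tau>0$.}

{\bf A bound on the scalar gradient:}
In this section the boundary is arbitrary. Given an instanton and a profile, define on $M$
\be
T=(\nabla\nabla\psi-\beta\,d\psi\otimes d\psi)^\circ,\qquad Y=\frac{w-W}{\mu}.
\ee
The trace removed from $T$ is $\frac14(f-\beta W)g$. The first equation in (\ref{ode}) then gives
\be\label{TY}
T\cdot\nabla\psi=\tfrac12\nabla W-\tfrac14(f+3\beta W)\nabla\psi=-\tfrac12\mu\nabla Y .
\ee
Commuting derivatives and using (\ref{eom}) we find
\begin{align}
\nabla\cdot T&=\big(\tfrac34f'+U-\beta f+6W-\tfrac34\beta'W\big)\nabla\psi\nonumber\\
&\quad-\tfrac14\beta\nabla W\nonumber\\
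&=-\tfrac12\beta\,T\cdot\nabla\psi+\tfrac34s(w-W)\nabla\psi .\label{divT}
\end{align}
In the last step $\nabla W$ was eliminated by (\ref{TY}), and the second equation in (\ref{ode}) was
used. Now take the divergence of (\ref{TY}). Since
$T^{\mu\nu}\nabla_\mu\nabla_\nu\psi=|T|^2+\beta\,T(\nabla\psi,\nabla\psi)$, the result is
\be\label{master}
\nabla^2Y+\beta\,\nabla\psi\cdot\nabla Y+\tfrac32sW\,Y=-\frac2\mu|T|^2 .
\ee
This identity is regular at the critical points of $\psi$. As $sW\le0$, the function $Y$ cannot have
a negative interior minimum unless it is constant. Near the boundary, (\ref{Wbdy}) gives
\be
Y=\frac{2\mu_*}{\mu}\big(a-P(\psi)+O(z)\big).
\ee
This is positive if $P(0)<a$, and tends to zero if $P(0)=a$. We conclude that
\be\label{bound}
Y\ge0\ \mbox{ on $M$ whenever }P(0)\le a .
\ee

For a matched profile $Y$ is smooth up to the boundary, so
\be
Y=\psi\,y(x)+O(z^2),\qquad y\ge0 .
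\ee
The function $y$ has a geometric meaning. Recall that for $\hat g=\rho^{-2}g$,
\begin{align}
\hat E&=E+2\rho^{-1}(\nabla\nabla\rho)^\circ,\nonumber\\
\hat R&=\rho^2R+6\rho\nabla^2\rho-12|\nabla\rho|^2 .\label{conf}
\end{align}
Taking $\rho=1/\psi$ and using $\beta=2/\psi+O(\psi)$, we get
$T=\frac12\psi(E[g]-E[\psi^2g])+O(z^3)$. Both tensors $E$ have bounded components in the
coordinates $(z,x)$, hence norm $O(z^2)$. With $n=\nabla\psi/\sqrt W$ and (\ref{TY}), this gives
\be\label{Tasym}
T=O(z^3),\qquad T_{nn}=-\tfrac12\psi^3y+O(z^4).
\ee
Next put $h=\frac14(f-\beta w)=-\psi+O(\psi^2)$. The system (\ref{ode}) implies
\begin{gather}
w'=2h+2\beta w,\qquad (w-U/3)'=-6h,\nonumber\\
h'=\beta h-2w-U/3 .\label{hode}
\end{gather}
It follows that $J\equiv h^2-w(w-U/3)$ obeys $J'=2\beta J$. Thus $J=k\mu^{4/3}$ for a constant $k$.

A level set $\Sigma$ of $\psi$ near the boundary has mean curvature
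\be
H=W^{-1/2}\big(3h+\tfrac34\beta(w-W)-T_{nn}\big),
\ee
and its trace-free extrinsic curvature is $O(z^2)$ by (\ref{Tasym}). Since
$w-W=\psi^4y+O(z^5)$, the bracket equals $3h+2\psi^3y+O(z^4)$. The Gauss equation gives
\begin{align}
R_\Sigma&=2U-6W+\tfrac23H^2+O(z^4)\nonumber\\
&=6J/w-2\psi^2y+O(z^3).
\end{align}
The metrics $\psi^2g|_\Sigma$ converge smoothly to $\gamma\equiv\psi_-^2g_{(0)}$. Dividing by $\psi^2$ we obtain
\be\label{Rgamma}
R[\gamma]=6k-2y\le6k .
\ee

{\bf Positive mass:}
We now take $g_{(0)}=d\Omega_3^2$ and show that {\em no matched profile exists}. Suppose that one
does. At a maximum of $\psi_-$ we have $R[\gamma]\ge6/\psi_-^2$, so (\ref{Rgamma}) gives $k>0$.

Define $\rho(\psi)$ by
\be\label{rho}
\rho''+\beta\rho'+3\rho=0,\qquad\rho=1-\tfrac12\psi^2+O(\psi^3).
\ee
This solution exists and is smooth on $[0,\psi_0]$, because the linear equation for $\psi\rho$ has
smooth coefficients. By (\ref{hode}) it has the first integral
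\be\label{first}
w\rho'^2-2h\rho\rho'+(w-U/3)\rho^2=1,
\ee
where the constant is evaluated at $\psi=0$. Multiplying by $w$ gives
$(w\rho'-h\rho)^2=w+J\rho^2>0$. The quantity $w\rho'-h\rho$ is positive for small $\psi$, so it is
positive throughout. At a first zero of $\rho$ it would be non-positive. Hence $\rho>0$ on
$[0,\psi_0]$, and then $(\mu^{2/3}\rho')'=-3\mu^{2/3}\rho$ shows that $\rho'<0$ for $\psi>0$.

The metric $\hat g=\rho^{-2}g$ is therefore smooth and complete. From (\ref{eom}), (\ref{conf}),
(\ref{rho}) and (\ref{first}),
\be\label{hat}
\hat E=\frac{2\rho'}{\rho}\,T,\qquad\hat R+12=6\mu q\,Y,
\ee
where $q=2\rho^2+\beta\rho\rho'+2\rho'^2$. Differentiating $q$ with (\ref{rho}) yields
\be
(\mu q)'=s\mu\rho\rho'\ge0 .
\ee
Since $\mu q$ vanishes at $\psi=0$ and $s$ is bounded, $0\le\mu q=O(\psi^5)$. Together with
(\ref{bound}) and (\ref{Tasym}) this gives
\begin{gather}
0\le\hat R+12=O(z^6),\qquad\widehat\Ric+3\hat g=O(z^4),\nonumber\\
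(\widehat\Ric+3\hat g)_{nn}=\psi^4y+O(z^5).\label{hatasym}
\end{gather}
In particular $\hat g$ solves the vacuum equations to the order that fixes its Fefferman-Graham
expansion through second order. In its own coordinate $\hat z=2e^{-r}=z+O(z^2)$, it therefore differs
from the metric of $\HH$ by $O(e^{-3r})$, with all derivatives.

We use the hyperbolic positive mass theorem in the following form. A complete, connected, oriented
four-manifold with a single end of this type and with $0\le\hat R+12=O(e^{-5r})$ has
\be\label{mass}
m=-\lim_{r\to\infty}\int_{S_r}(\widehat\Ric+3\hat g)_{rr}\,\sinh r\,dA\ \ge0,
\ee
and $m=0$ only for $\HH$. This was proved for spin manifolds in \cite{WCH} and without the spin
assumption in \cite{CD,HJM}. The expression of the mass through the Ricci tensor is that of
\cite{Herzlich}.

In our case (\ref{hatasym}) gives
\be
m=-\int_{S^3}\psi_-^4\,y\;d\Omega_3\le0 .
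\ee
Thus $m=0$ and $\hat g$ is hyperbolic. By (\ref{hat}) we get $T=0$, so $Y$ is constant by (\ref{TY}).
It vanishes at the boundary, hence everywhere. But at a maximum $x_0$ of $\psi$ we have
$Y=w(\psi_0)/\mu(\psi_0)>0$. This contradiction excludes matched profiles.

{\bf Symmetry and uniqueness of the instantons:}
We are left with the second alternative, so (\ref{bound}) gives $Y_\tau\ge0$ for all the profiles
(\ref{shoot}). Normalize $\mu_\tau(\psi_0)=1$, so that $Y_\tau(x_0)=\tau$. By the uniform bounds below
(\ref{bbound}), there is a sequence $\tau\to0$ along which $\beta_\tau$ converges locally uniformly on
$(0,\psi_0]$ to a locally Lipschitz function $\beta$. Then $\mu_\tau$ and $w_\tau$ converge locally in
$C^1$, and so does $Y_\tau$ on $M$. Call the limits $\mu$, $w$ and $Y$.

Each $Y_\tau$ is a non-negative supersolution of the operator in (\ref{master}), whose coefficients are
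locally bounded uniformly in $\tau$. The weak Harnack inequality (\cite{GT}, Theorem 8.18) gives
$\int_BY_\tau\le C\inf_BY_\tau$ on small balls $B$, with $C$ independent of $\tau$. The zero set of $Y$ is
therefore open. It is also closed and contains $x_0$, so $Y\equiv0$.

Now integrate (\ref{master}) against a non-negative function of compact support. After one
integration by parts the left side tends to zero, because $Y_\tau\to0$ locally in $C^1$. Hence $T=0$ for
the limiting $\beta$.

It follows that the function $t(\psi)$ defined by $t'=\mu^{-2/3}$ satisfies $(\nabla\nabla t)^\circ=0$. It
is smooth, since its gradient is a conformal Killing vector, and it has a critical point at $x_0$. By
Tashiro's theorem \cite{Tashiro}, a complete non-compact manifold carrying such a non-constant function
is $\mathbb{R}^4$ with a metric rotationally symmetric about the critical point, and the function is
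radial. This proves (\ref{O4}).

For uniqueness, note that the limit $(w,\beta)$ solves (\ref{ode}) on $(0,\psi_0)$ with $w>0$ and
$\beta\le\beta_*$. Since $w(\psi)=W$, it has $P(0)=a$ by (\ref{Wbdy}). Suppose a second instanton with the
same $a$ had a smaller maximum $\tilde\psi_0$. The restriction of $(w,\beta)$ to $(0,\tilde\psi_0]$ would be
a matched profile for it, which is impossible. Two instantons with the same $a$ thus have the same
central value $\psi_0$. This value determines a solution of the form (\ref{O4}) that is regular at the
origin, so they coincide. The theorem is proved.

{\bf Vacuum decay:}
For the potential (\ref{UHH}), the theorem shows that the $O(4)$ instanton constructed numerically in
\cite{HH}, which evolves into a big crunch, is the only one with its boundary condition.

For the model (\ref{Sc}) the classification is explicit. In global coordinates the solution of
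\cite{dHPP} is
\begin{gather}
g_c=l^2(dr^2+\sinh^2r\,d\Omega_3^2),\nonumber\\
\coth\psi=a+\sqrt{a^2-\epsilon}\,\cosh r .\label{inst}
\end{gather}
The central values $\psi_0<\psi_c$ are those for which $v=\coth\psi_0$ obeys $v>1$ and $v^2>\epsilon$.
Each is attained by (\ref{inst}), with $a=\frac12(v+\epsilon/v)$. Therefore {\em every instanton of
(\ref{Sc}) with round boundary is (\ref{inst}), and one exists if and only if}
\be
a>\sqrt\epsilon\ \ (\epsilon\ge1),\qquad a>\tfrac12(1+\epsilon)\ \ (\epsilon\le1).
\ee
The vanishing of the stress tensor, imposed in \cite{dHPP,IP}, is thus a consequence of the field
equations.

Consider the M-theory value $\epsilon=1$ with $\alpha\ge0$. Non-trivial solutions with $\phi\le0$ are mapped
by $\phi\to-\phi$ to instantons with $a\le0$, so there are none. If $\phi\equiv0$ the metric is $\HH$, by
(\ref{mass}). Among all regular saddles in which $\phi$ does not change sign, the vacuum is
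therefore the only one for $\alpha\le\kappa/\sqrt6\,l$. For larger $\alpha$ the only others are the
conformal images of (\ref{inst}), whose action is \cite{dHPP}
\be
\Gamma_{\rm inst}=\frac{4\pi^2l^2}{\kappa^2}\Big(\frac{a}{\sqrt{a^2-1}}-1\Big).
\ee
No saddle in this class, of any shape or topology, can lower the exponent or the threshold.

The threshold persists on other boundaries. For $U_\epsilon$ the system (\ref{ode}) has the solution
$\beta=\beta_*$, $s=0$,
\begin{gather}
\mu=\sinh^3\psi\cosh^3\psi,\nonumber\\
w=\mu\,(\coth\psi+\epsilon\tanh\psi-2a),\label{explicit}
\end{gather}
which has $P(0)=a$ and $k=a^2-\epsilon$. The derivation of (\ref{Rgamma}) used only $s\le0$ and the
behavior at small $\psi$, so it applies whatever the sign of $w$ elsewhere. Every instanton, with
any closed boundary, thus obeys the pointwise bound
\be\label{pointwise}
R[\psi_-^2g_{(0)}]\le6(a^2-\epsilon).
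\ee
Let the boundary be connected, with Yamabe constant
$\mathcal{Y}=\inf\big({\rm Vol}^{-1/3}\!\int R\big)>0$, the infimum being over its conformal class.
Integrating (\ref{pointwise}) gives
\be\label{yamabe}
a^2>\epsilon,\qquad\int\!\sqrt{g_{(0)}}\,\psi_-^3\ge\Big(\frac{\mathcal{Y}}{6(a^2-\epsilon)}\Big)^{3/2}.
\ee
Related inequalities for Einstein metrics appear in \cite{GH}. Equality in (\ref{yamabe}) forces
$y=0$. Multiplying (\ref{master}) by $\mu^{2/3}$ and integrating gives
$\int\!\sqrt\gamma\,y=2\int\!\sqrt g\,\mu^{-1/3}|T|^2$, so then $T=0$. By Tashiro's theorem, equality holds only
for (\ref{inst}), which does saturate the bound.

In particular, for $\alpha^2\le\lambda$ there is no instanton on any boundary of positive scalar curvature.
On $S^1\times S^2$ this excludes thermal bounces and static non-extremal black holes with positive
scalar hair, at every temperature and without assuming spherical symmetry.

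{\bf Fluctuations in the boundary theory:}
A saddle that describes decay should have exactly one negative mode. The identity (\ref{master}) lets
us check this for (\ref{inst}), with $a>0$, in the holographic effective action $\Gamma_{\rm eff}[\psi_-]$
on the unit $S^3$. This is the renormalized on-shell action with $\psi_-$ prescribed, including the
triple-trace term \cite{dHPP,IP}. Its first variation is
\be\label{dGamma}
\frac{\delta\Gamma_{\rm eff}}{\delta\psi_-}=\frac{6l^2}{\kappa^2}(A-a)\psi_-^2,\qquad
A(x)\equiv-\frac{\psi_+}{\psi_-^2}.
\ee
We keep the functions (\ref{explicit}) but no longer impose (\ref{bc}), so $Y$ has the boundary value
$2(A-a)$.

The function $\rho=1/\sinh\psi$ solves the differential equation in (\ref{rho}). By (\ref{conf}) the compact
metric $g_1=\sinh^2\psi\,g$ has $R_1=-12\epsilon$ and $E_1=-2\coth\psi\,T$. Its boundary has metric $\gamma$
and extrinsic curvature $A\gamma$ with respect to the outward unit normal $N$. There (\ref{TY}) gives
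$E_1(N,N)=-\partial_NY$, and the Gauss equation becomes
\be\label{gauss1}
R[\gamma]=6(A^2-\epsilon)+2\,\partial_NY .
\ee

Now perturb both $g$ and $\psi$ about (\ref{inst}), where $Y=T=0$ and $\psi_-=k^{-1/2}$. To first order
(\ref{master}) reads
\be
\nabla_1\cdot\big(\cosh^2\psi\,\nabla_1\delta Y\big)=0
\ee
on the background ball. For a harmonic of degree $j$ on $S^3$ the regular solution has
$\partial_N\delta Y=\nu_j\,\delta Y$ at the boundary. Integration by parts shows that $\nu_0=0$ and $\nu_j>0$
for $j\ge1$. On the other hand, $\delta R[\gamma]=4k(j-1)(j+3)\,\delta\psi_-/\psi_-$. By (\ref{gauss1}), every regular
solution of the linearized coupled equations obeys
\be
(3a+\nu_j)\,\delta A=k(j-1)(j+3)\,\delta\psi_-/\psi_- .
\ee
From (\ref{dGamma}), the eigenvalues of the quadratic effective action are
\be\label{spectrum}
\Gamma^{(2)}_j=\frac{6l^2}{\kappa^2}\sqrt{a^2-\epsilon}\;\frac{(j-1)(j+3)}{3a+\nu_j}.
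\ee
The mode $j=0$ is negative, as the effective potential of \cite{dHPP} already showed. The four modes with
$j=1$ vanish and are the moduli of the instanton. All other modes are positive. No derivative expansion or
probe limit enters (\ref{spectrum}).

Our results concern real, regular solutions of the single-scalar theory in which the scalar has one sign. They do
not address sign-changing or singular saddles, or the other fields of eleven-dimensional supergravity.
Whether sign-changing saddles exist here, and whether they must have larger action as they do in flat
space, remains open.

\end{document}
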